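# The replication staircase in caching with partial adaptive matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hachem, Karamchandani, Moharir and Diggavi studied coded caching in which each user may be matched, after making its request, to any of the $d$ caches in its cluster. Let $r$ be the number of copies of the library that fit in a cluster. For Zipf exponent $\beta<1$ they found the order of the optimal rate when $r<0.4$, and showed that the rate vanishes once $r$ is a large multiple of the logarithm of the number of caches. We determine what happens in between. For bounded $r$ the optimal rate is a staircase that drops at integer values of $r$. When a vanishing rate requires unbounded $r$, we find the threshold with its leading constant. For $\beta>1$ we prove a converse that is tight within a factor $O(\log d)$, and within a constant outside an explicit band. All lower bounds hold for arbitrary coded placement and delivery.

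## 1. Model and previous results

We use the model of [1]. A server holds $N$ independent uniform files $W_1,\dots,W_N$ of $F$ bits. There are $K\le N$ caches, divided into $L=K/d$ clusters of size $d$. Cache $k$ stores $Z_k$, an arbitrary function of the files of at most $MF$ bits.

The numbers of users requesting file $i$ in the various clusters are independent Poisson variables of mean $\rho d p_i$. Here $p_i\propto i^{-\beta}$ and $\rho\in(0,1/2)$ is fixed. Given the request profile, users are matched to caches in their own clusters, at most one per cache, and the server broadcasts a message $X$. Each user must recover its file from $X$ and its cache, if it has one. The optimal rate $R^*$ is the infimum, over schemes and $F$, of the expected length of $X$ divided by $F$.

As in [1], assume $d\ge 2(1+t_0)\alpha^{-1}\log K$, where $t_0>0$ and $\alpha=-\log(2\rho e^{1-2\rho})$. Logarithms are natural. Put
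$$r=dM/N,\qquad \omega=Ke^{-\alpha d/2}\le K^{-t_0}.$$
Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ never depend on $K,N,d,M$.

To my knowledge, the best results for this model remain those of [1], surveyed in [2].

* For $\beta<1$, coded delivery with an arbitrary matching is order-optimal when $r<(1-e^{-1}/2)/2\approx0.41$ [1, Theorem 4]. The lower bound there is trivial for $r\ge1$. The replication scheme, which follows [4], and the hybrid scheme are shown to have vanishing rate only when $r$ is at least of order $\log K$ [1, Theorems 2 and 5].
* For $\beta>1$, [1] gives achievable rates but no converse. The case $\beta=1$ is left open.

More is known for a single cluster. Moharir and Karamchandani [5] give replication policies and converses for Zipf popularity. For $d=K\asymp N$ and $\beta<1$, Reddy, Moharir and Karamchandani [6] prove an upper bound $O(Kre^{-c_1r})$. They also prove a lower bound $\Omega(Ke^{-c_2r\log r})$, but only for uncoded policies.

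## 2. New results

Let $j=\lfloor r\rfloor$. Define the effective library size by
$$n=N\quad(\beta\le1),\qquad n=\min\Big\{N,\ \big\lceil\max\{dM,(KM)^{1/\beta}\}\big\rceil\Big\}\quad(\beta>1).$$
Thus $n=N$ whenever $j\ge1$. Put $q=np_n$. It has order $1$, $1/\log N$ or $n^{1-\beta}$ according as $\beta<1$, $\beta=1$ or $\beta>1$. Finally, put
$$Q=\frac nM,\qquad U=K\,q^{\,j+1}\max\Big\{\frac dN,\ d^{\,1-j}\Big\}^{j},\qquad \Phi=\min\{Q,U\}.$$

**Theorem 1 (bounded replication).** Fix $\beta\ne1$, an integer $j\ge0$ and $\varepsilon\in(0,1/2)$. There are constants $c,C>0$ with the following property. Suppose that $K\ge C$, $M\ge1$, $\lfloor r\rfloor=j$, and $r$ is at distance at least $\varepsilon$ from every positive integer. If $\beta>1$ and $j\ge1$, suppose also that $M\ge C$. Then
$$\frac{c\,\Phi}{\log d}\le R^*\le C\,\Phi+\omega .$$
Moreover, $R^*\ge c\,\Phi$ whenever
$$U\le Qd^{-\varepsilon}\quad\text{or}\quad U\ge Q\log d\quad\text{or}\quad U\ge\varepsilon K. \tag{1}$$
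For $\beta<1$ the term $\omega$ can be dropped. For $\beta=1$ the same lower bounds hold, and the upper bound holds with $C$ replaced by $C(\log N)^{j+1}$.

The theorem has four consequences.

1. For $\beta<1$ we have $U\asymp K$ when $j\le1$. By monotonicity in $M$, it follows that $R^*\asymp\min\{K,N/M\}$ for all $r\le2-\varepsilon$. This extends the range $r<0.41$ of [1], and the next example shows that $2$ is best possible.

2. Let $\beta<1$, $N=K$ and $d=\sqrt K$. For every fixed non-integer $r>1$,
$$R^*\asymp K^{1-\lfloor r\rfloor/2}.$$
Here [1] gives only $0\le R^*=O(\sqrt K)$. More generally, let $N=K^\nu$ and $d=K^\delta$ with $0<\delta<\nu$. The threshold in $r$ for a vanishing rate is exactly the least integer $j$ with $j(\nu-\delta)>1$ and $j(j-1)\delta>1$.

3. For $\beta>1$, $M\ge1$ and $r\le1-\varepsilon$, the better of coded delivery and replication is optimal within $O(\log d)$, up to the additive term $\omega$. The factor is constant whenever replication wins by a power of $d$.

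4. The case $\beta=1$ has the same polynomial exponents as $\beta<1$, as suggested in [1].

Bounded replication cannot give a vanishing rate for $\beta<1$ if $N/d$ or $d$ is subpolynomial in $K$. The next theorem covers both cases.

**Theorem 2 (sharp thresholds).** Fix $\beta<1$ and $\kappa>0$. Let $K\to\infty$ with $r=\kappa r^*$.

(i) If $N/d=K^{o(1)}$ and $r^*=\dfrac{\log K}{\log((N/d)\log K)}$, then $R^*=K^{1-\kappa+o(1)}$.

(ii) If $d=K^{o(1)}$ and $r^*=\sqrt{\dfrac{\log K}{\log(d/\sqrt{\log K})}}$, then $R^*\asymp N/M\to\infty$ for $\kappa<1$. For $\kappa>1$,
$$K^{1-\kappa^2-o(1)}\le R^*\le K^{1-\kappa^2+o(1)}+\omega\to0 .$$

By passing to subsequences, the two theorems show that $r=(1+\varepsilon)\log K/\log\log K$ always gives a vanishing rate when $\beta<1$. So the threshold $\Theta(\log K)$ of the hybrid scheme in [1] is never of optimal order.

**What remains open.** Outside (1), a factor $\log d$ remains. This band includes the steep Zipf regime $dM\le(KM)^{1/\beta}\le N$. The case $\beta=1$ is determined only up to powers of logarithms. I do not resolve the transitions at integer $r$, or the small values of $M$ excluded in Theorem 1.

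**Methods and credit.** The upper bounds use cuckoo hashing [7, 8], adapted to repeated requests and a hard memory constraint. Yeo [9] showed, for hash tables, that $j+1$ keys sharing the same $j$ cells govern the failure probability and lead to a square-root law.

The main new ingredient is the converse. It reveals caches and files sequentially, as in [10, 11]. The difficulty is that the scheme now chooses the caches after seeing the requests. We handle this with a counting argument in the style of sample compression [12], together with an increment argument.

We use Hall's theorem and three standard inequalities.

* *Shearer:* if every $i\in B$ lies in exactly $k$ of the sets $A_l\subseteq B$, then $kH(W_B|Y)\le\sum_lH(W_{A_l}|Y)$.
* *Harris:* an increasing and a decreasing event of independent variables are negatively correlated.
* *Chernoff:* a sum $S$ of independent indicators satisfies $\Pr(S\ge a)\le(e\,\mathbb ES/a)^a$ for $a>0$.

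## 3. A converse for arbitrary schemes

In this section the popularities $p_1\ge\dots\ge p_N>0$ are arbitrary. The integers $j,n$ and the number $\gamma\in(0,1/4)$ are free parameters satisfying
$$0\le j<d\le n\le N,\qquad d\ge2,\qquad M\ge1,\qquad dM\le(1-4\gamma)(j+1)n. \tag{2}$$
Fix a scheme. Entropies are measured in units of $F$ bits and are taken over the file contents only, with the request profile held fixed.

For a function $Y$ of the files, a cluster $\mathcal K$ and a file $i\le n$, define
$$\Gamma_Y(\mathcal K,i)=\{k\in\mathcal K:\ H(W_i\mid Z_k,Y)\le\gamma\}.$$
These are the caches that effectively hold file $i$ once $Y$ is known. The set can only grow when more is adjoined to $Y$. Call $i$ *light* in $\mathcal K$ if $|\Gamma_Y(\mathcal K,i)|\le j$.

**Lemma 3.** If $H(Y)\le\gamma n$, then every cluster has at least $2\gamma n$ light files.

*Proof.* Let $B$ be the set of non-light files among $1,\dots,n$. Each $i\in B$ selects $j+1$ caches from $\Gamma_Y(\mathcal K,i)$. Let $A_k$ be the set of files that select $k$. Then
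$$H(W_{A_k}|Y)\le H(Z_k)+H(W_{A_k}|Z_k,Y)\le M+\gamma|A_k|.$$
By Shearer's inequality,
$$(j+1)(|B|-H(Y))\le(j+1)H(W_B|Y)\le dM+\gamma(j+1)|B|.$$
Hence $|B|\le(1-4\gamma)n+2\gamma n$. ∎

**Lemma 4.** Fix a request profile with message $X$, and a set $J$ of $j$ caches in $\mathcal K$. Suppose that $j+1$ users in $\mathcal K$ each request a file $i$ with $\Gamma_Y(\mathcal K,i)\subseteq J$. Then one of them, with file $i$ and cache content $Z$ (a constant if the user is unmatched), satisfies
$$H(X\mid Y,Z,W_i)\le H(X\mid Y)-\gamma .$$

*Proof.* Some user among them is not matched into $J$. If it is matched elsewhere, then $H(W_i|Y,Z)>\gamma$ by definition. If it is unmatched, the same follows by comparison with any cache of $\mathcal K\setminus J$. Since $(X,Z)$ determines $W_i$,
$$H(X|Y,Z)-H(X|Y,Z,W_i)=I(X;W_i|Y,Z)=H(W_i|Y,Z)>\gamma.\qquad∎$$

### Bins

Retain each user of a file $i\le n$ independently with probability $p_n/p_i$. The numbers of retained users of the (cluster, file) pairs are then independent Poisson variables of mean $\lambda=\rho dp_n$.

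Put $m=1$ if $j=0$, and $m=\lceil\gamma n/\binom dj\rceil$ otherwise. Put $b=\lceil\gamma n/m\rceil$.

Suppose $H(Y)\le\gamma n$. In each cluster, assign to every light file a $j$-set $J\supseteq\Gamma_Y(\mathcal K,i)$. Cut the files with a common $J$ into *bins* of exactly $m$ files. Fewer than $\gamma n$ light files are left over, so by Lemma 3 there are at least $b$ bins. For each such $Y$, fix exactly $b$ bins per cluster, independently of the requests.

A bin is *overloaded* if at least $j+1$ retained users of its cluster request files in it. Bins are overloaded independently, each with probability $\pi=\Pr(\mathrm{Poisson}(m\lambda)\ge j+1)$. The expected number of overloaded bins is
$$V=Lb\pi,$$
which does not depend on $Y$.

We have $m\lambda\le(1+\gamma n/d)\lambda\le2\rho np_n\le1$, so $\pi\ge(m\lambda)^{j+1}/(e(j+1)!)$. Substituting $b\ge\gamma n/m$ and the value of $m$ gives
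$$V\ \ge\ \frac{K(\gamma\rho np_n)^{j+1}}{e\,(j+1)!}\,\max\Big\{\frac dn,\ \frac d{\binom dj}\Big\}^{j}. \tag{3}$$

**Proposition 5.** Assume (2).

(a) $R^*\ge\frac\gamma2\min\{1,V\}$.

(b) If an integer $1\le s\le K$ satisfies $s(M+1)\le\gamma n$ and $V\ge2s\log(eK/s)+1$, then $R^*\ge\gamma s/2$.

(c) There is $c=c(j,\gamma)>0$ such that $R^*\ge c\,\Psi(n/M,V)$, where
$$\Psi(Q,V)=\min\Big\{Q,\ V,\ \frac{V\log(2+Q/V)}{\log d}\Big\}.$$

*Proof of (a).* Take $Y$ constant. With probability at least $1-e^{-V}\ge\frac12\min\{1,V\}$, some bin is overloaded. Lemma 4 then gives $H(X)\ge\gamma$.

*Proof of (b).* A *state* is a pair $(T,S)$, where $T$ is a set of at most $s$ caches and $S\subseteq\{1,\dots,n\}$ has at most $s$ elements. Its variable $Y=(Z_T,W_S)$ has entropy at most $\gamma n$, so it has bins.

Call a state *stuck* if every file of $S$ is requested by a retained user and none of the state's bins is overloaded. The first event is increasing and the second is decreasing. By Harris's inequality, the state is stuck with probability at most $(L\lambda)^{|S|}e^{-V}$. Since $nL\lambda\le K$, the probability that some state is stuck is at most
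$$e^{-V}\Big(\sum_{a\le s}\frac{K^a}{a!}\Big)^2\le e^{-V}(eK/s)^{2s}\le e^{-1}.$$

Suppose no state is stuck. Start from the empty state. Repeatedly apply Lemma 4 to retained users of an overloaded bin, and adjoin the resulting file and cache to the state. This can be done $s$ times, and each step lowers $H(X|Y)$ by at least $\gamma$. So $H(X)\ge\gamma s$ with probability at least $1/2$.

*Proof of (c).* Write $Q=n/M$ and $\ell=\log(2+Q/V)$. Let $s=\lfloor c_1\Psi\rfloor$, where $c_1=c_1(j,\gamma)\le1/16$ is small. If $s=0$, part (a) suffices. So assume $s\ge1$. Then $V\ge16$ and $s\le V/4$.

*Step 1: stabilize the sets $\Gamma$.* A *block* is a variable $(Z_T,W_S)$ with $|T|,|S|\le(j+1)s$. Put
$$\eta=\frac{(j+1)^2s(M+1)}{\gamma n}.$$
Consider the potential $\sum_{\mathcal K,\,i\le n}\min\{|\Gamma_Y(\mathcal K,i)|,j+1\}$, which lies in $[0,(j+1)Ln]$. Starting from a constant $Y$, keep adjoining blocks as long as some block raises the potential by more than $\eta Ln$. The process stops after at most $(j+1)/\eta$ steps, at a variable $Y_0$ with $H(Y_0)\le\gamma n$. This construction does not involve the requests.

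From now on use the bins of $Y_0$. For a block $Y'$, let $D(Y')$ be the set of pairs $(\mathcal K,i)$ that are light for $Y_0$ and satisfy $\Gamma_{(Y_0,Y')}(\mathcal K,i)\ne\Gamma_{Y_0}(\mathcal K,i)$. Each such pair raises the potential by at least one. Therefore
$$|D(Y')|\le\eta Ln\quad\text{for every block }Y'. \tag{4}$$

*Step 2: a greedy chain.* Order the retained users of each bin at random. The first $j+1$ users of an overloaded bin are its *witnesses*. Given that the bin is overloaded, their files are independent and uniform in the bin.

Build a set $\mathcal A$ of overloaded bins, starting from the empty set. Let $Y'$ be the block formed by the files and matched caches of the witnesses of $\mathcal A$. While $|\mathcal A|<s$, add an overloaded bin outside $\mathcal A$ that has no witness in $D(Y')$, if one exists. By Lemma 4, each addition lowers $H(X|Y_0,Y')$ by at least $\gamma$. If the chain reaches size $s$, then $H(X)\ge\gamma s$.

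*Step 3: the chain rarely stops early.* By Chebyshev's inequality, fewer than $V/2$ bins are overloaded with probability at most $4/V\le1/4$. Otherwise, an early stop means that at least $V/4$ bins outside $\mathcal A$ are overloaded and have a witness in $D(Y')$. Call such bins *spoiled*.

For a union bound, fix a set $\mathcal A$ of fewer than $s$ bins. Fix also an assignment of a cache in the cluster, or no cache, to each of its witnesses. There are at most $(d+1)^{(j+1)s}$ assignments. Condition on the retained users in the bins of $\mathcal A$, all of these bins being overloaded. This determines the block $Y'$ and leaves the other bins independent.

By (4), the expected number of spoiled bins is at most
$$\pi(j+1)\frac{\eta Ln}m\le\frac{(j+1)\eta}{\gamma}V.$$
By Chernoff's bound, at least $V/4$ bins are spoiled with probability at most $\zeta^{V/4}$, where $\zeta=4e(j+1)\eta/\gamma$. Also $\sum_{\mathcal A}\pi^{|\mathcal A|}\le(1+\pi)^{Lb}\le e^V$. So the chain stops early with probability at most
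$$\tfrac14+e^V(d+1)^{(j+1)s}\zeta^{V/4}. \tag{5}$$

Now $\zeta=O_{j,\gamma}(s/Q)$ and $s/Q\le c_1\min\{1,V/Q\}\le3c_1e^{-\ell}$. For small $c_1$ this gives $\zeta\le e^{-\ell-8}$. For small $c_1$ we also have
$$(j+1)s\log(d+1)\le2(j+1)c_1V\ell\le V\ell/4.$$
Thus (5) is at most $1/4+e^{-V}\le1/2$. It follows that $R^*\ge\gamma s/2\ge\gamma c_1\Psi/4$. ∎

## 4. Balanced random replication

The schemes in this section store whole files. The server sends a file to each user who is not matched to a cache holding it.

Let $P$ be Poisson with mean $\sigma d$, where $\sigma<1/2$. Bounding the indicator of $P>d/2$ by $(2\sigma)^{d/2-P}$ gives
$$\mathbb E[P;\,P>d/2]\le d\,(2\sigma e^{1-2\sigma})^{d/2}. \tag{6}$$
In particular, clusters with more than $d/2$ users contain at most $\omega$ users in total, in expectation.

Consider one cluster and a collection of *items* with independent Poisson request counts. Suppose their means satisfy $\lambda_i\le\lambda$ and $\sum_i\lambda_i=\sigma d$, with $\sigma\le\rho$. Let $1\le j\le d$.

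Divide the items into batches of $\lfloor d/j\rfloor$, the last possibly smaller. Independently for each batch, store its items on uniformly random disjoint $j$-sets of caches. With $I$ items, every cache stores at most $1+I/\lfloor d/j\rfloor$ of them.

Let $\Delta$ be the number of users missed by a maximum matching if there are at most $d/2$ users, and let $\Delta=0$ otherwise.

**Lemma 6.** There is $C=C(\rho)$ such that
$$\mathbb E\Delta\le\sigma d\,(C^j\tau)^j,\qquad\text{where }\tau=\max\{\lambda,\ \sigma(j/d)^{j-1}\}.$$

*Proof.* A *circuit* is a minimal set of users that cannot all be matched. Each user missed by a fixed maximum matching lies in a circuit whose other members are matched. So $\Delta$ is at most the number of circuits.

By Hall's theorem, a circuit has $t+1$ users and exactly $t\ge j$ neighbouring caches, for some $t$. By minimality its $j$-sets form a connected hypergraph. Hence, if it involves $a$ distinct items,
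$$t-1\le a(j-1). \tag{7}$$
Let $E_t$ be the expected number of such circuits, counted on the event that the number $P$ of users is at most $d/2$. Only $t+1\le d/2$ matters.

*A general estimate for $j\ge3$.* Put $x=t/d$. For any $y\ge x$, define
$$z=\frac1\lambda\log\Big(1+\frac\lambda{\sigma y^{j-1}}\Big),\qquad w=\min\Big\{1,\frac{e^{-x}}{2\sigma}\Big\}.$$
We claim that
$$E_t\le d\,y^2B^{\,t+1},\qquad\text{where }B=\frac{w\,e^{2-x/2}}{yz}. \tag{8}$$
This follows from four observations.

* Any $a$ given items all lie inside a given $t$-set with probability at most $x^{ja}$. Indeed, within a batch they occupy a uniformly random subset of the caches.
* The expected number of $(t+1)$-sets of users whose set of items is exactly $A$ is the coefficient of $u^{t+1}$ in $\prod_{i\in A}(e^{u\lambda_i}-1)$. By convexity and the choice of $z$, it is at most $z^{-(t+1)}\prod_{i\in A}\lambda_i/(\sigma y^{j-1})$.
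* Given $P$, the users are i.i.d. If $P\le d/2$, then $P(P-1)\cdots(P-t)\le(de^{-x}/2)^{t+1}$, while the unrestricted mean of this product is $(\sigma d)^{t+1}$. So the restriction to $P\le d/2$ multiplies the preceding count by at most $w^{t+1}$.
* We have $\binom dt\le x^{-t}(1-x)^{-(d-t)}\le(e^{1-x/2}/x)^t$, because $-(1-x)\log(1-x)\le x-x^2/2$.

Summing over $A$ and using (7),
$$E_t\le\binom dt\Big(\frac wz\Big)^{t+1}\sum_{a\ge(t-1)/(j-1)}\frac{t^a(x/y)^{(j-1)a}}{a!}\le\Big(\frac{e^{2-x/2}}x\Big)^t\Big(\frac wz\Big)^{t+1}\Big(\frac xy\Big)^{t-1}.$$
Since $1/x\le d$, this proves (8). No smallness of $\lambda$ was used.

For the rest of the proof we may assume $\lambda<C^{-j}$, since $\mathbb E\Delta\le\sigma d$ always holds.

*Case $j\ge3$.* Take $y=\max\{x,(10\lambda/\sigma)^{1/(j-1)}\}$. From $\log(1+u)\ge u/(1+u)$ we get $1/z\le\sigma y^{j-1}+\lambda\le1.1\,\sigma y^{j-1}$. Thus $B\le9\sigma y^{j-2}$.

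We also have $B\le e^{-j/100}$. If $y=x$, then $x\le1/2$ gives
$$B\le0.55\,e^{2-3x/2}x^{j-2}\le0.96\cdot2^{3-j}\le e^{-j/100}.$$
If $y>x$, then $B\le9\sigma^{1/(j-1)}(10\lambda)^{(j-2)/(j-1)}\le9\sqrt{10\lambda}$, which suffices when $C$ is large.

Apply the first bound on $B$ to $j+1$ factors in (8), and the second to the remaining factors. Since $\sigma y^{j-1}\le10\tau(t/j)^{j}$,
$$E_t\le9^{j+1}\sigma d\,(\sigma y^{j-1})^je^{-j(t-j)/100}\le9^{j+1}\sigma d\,(10\tau)^j\,(t/j)^{j^2}e^{-j(t-j)/100}.$$
Finally, $(t/j)^{j^2}\le200^{j^2}e^{j(t-j)/200}$ for $t\ge j$. Summing the resulting geometric series proves this case.

*Case $j=1$.* A circuit is a pair of users whose items are on the same cache. The expected number is at most $\frac12\sum_i\lambda_i^2+(\sigma d)^2/(2d)\le\sigma d\tau$.

*Case $j=2$.* View users as edges on the caches. A circuit is a connected multigraph with $t$ vertices, $t+1$ edges and minimum degree at least two. It is therefore a theta graph, or two cycles joined by a possibly trivial path. In each case it consists of a path through all $t$ vertices and one further edge at each end of the path.

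The expected number of ordered tuples of distinct users with prescribed items is the product of the items' means. We sum these products while exposing the locations of the items one at a time. The exposed items always cover at most $t\le d/2$ caches.

The first oriented edge contributes $2\sigma d$. Each later edge of the path belongs to a new item. If $k$ items of its batch have been exposed, then $2k\le d/2$, and it contains the current endpoint with probability at most
$$\frac2{d-2k}\le\frac2d\Big(1+\frac{4k}d\Big).$$
A batch has total mean at most $\lambda d/2$, and at most $d/2$ items have been exposed. So each later path edge contributes at most $2\sigma+2\lambda$. This is at most $\rho+1/2<1$ when $C$ is large.

Each of the last two edges either repeats one of at most $t$ items, or is a new item placed on one of at most $t$ specified pairs. Since $d\ge6$, it contributes at most $t\lambda+\sigma d\cdot16t/d^2\le17t\tau$. Therefore
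$$\mathbb E\Delta\le2\sigma d\,(17\tau)^2\sum_{t\ge2}t^2(\rho+\tfrac12)^{t-2}=O(\sigma d\tau^2).\qquad∎$$

### Application to any popularity distribution

Fix $\xi\in(0,1)$. Replace file $i$ by $\lceil\xi Np_i\rceil$ items, each a full copy of the file, and split its requests uniformly at random among them. This gives at most $(1+\xi)N$ items, with $\sigma=\rho$ and $\lambda=\rho d/(\xi N)$. They fit in memory if
$$1\le j\le\xi d,\qquad M\ge1+\frac{1+\xi}{1-\xi}\cdot\frac{jN}d. \tag{9}$$
Fix a placement at least as good as the average, and use the best splitting for each request profile. Under (9), Lemma 6 and (6) give
$$R^*\le L\,\mathbb E\Delta+\omega\le K\Big(C^j\max\Big\{\frac d{\xi N},\Big(\frac jd\Big)^{j-1}\Big\}\Big)^j+\omega. \tag{10}$$

### The popular files when $\beta>1$

For $\beta>1$ we use the estimate $\sum_{i>m}p_i\lesssim m^{1-\beta}$, valid for $m\ge1$.

**Lemma 7.** Fix $\beta>1$, $\xi\in(0,1/4]$ and $A>0$. There is $c_0>0$ such that the following holds for all sufficiently large $M$ and $d$. The files $i\le c_0dM$ can be stored using memory $\xi M$ in every cache, together with at most $2\xi d$ reserved caches per cluster. However the other users are matched to unreserved caches, the expected number of unserved requests for these files is at most $O(K(dM)^{-A})+\omega$.

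*Proof.* We first describe a grouping construction, a variant of the colouring in [1]. Take $m$ files of total mean $\Lambda$ per cluster, and $G$ groups of $g$ caches. Split the files into at most $m+G$ items of mean at most $\Lambda/G$. Deal the items to the groups cyclically, in decreasing order of mean. Each group receives at most $m/G+2$ items, of total mean $\mu\le2\Lambda/G$, and stores them on all its caches.

A group with $P$ users leaves $(P-g)^+\le\binom P{g+1}$ of them unserved. Since $\mathbb E\binom P{g+1}=\mu^{g+1}/(g+1)!$, the expected loss per cluster is at most
$$\Lambda\,\big(2e\Lambda/(Gg)\big)^g. \tag{11}$$
We apply this twice with $G=\lfloor\xi d/g\rfloor$, so that $Gg\ge\xi d/2$. Divide the files $i\le c_0dM$ into three classes.

*Files $i\le\xi M$.* Store them in every cache and match their users last, to any free caches. This fails only in clusters with more than $d$ users, at a total cost of at most $\omega$.

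*Files $\xi M<i\le\sqrt d$.* Use groups with $g=\lceil d^{1/4}\rceil$. Each cache stores at most three of these files. We have $\Lambda\lesssim d(\xi M)^{1-\beta}$, so for large $M$ the loss (11) is at most $de^{-d^{1/4}}$. The class is empty unless $M\le\sqrt d/\xi$, so this is $O(d(dM)^{-A})$.

*Files $i>\max\{\xi M,\sqrt d\}$.* Use groups with $g=\lceil3A/(\beta-1)\rceil$, and set $c_0=\xi/(8g)$. Each cache stores at most $M/4+2\le M/2$ of these files. Since $\max\{\xi M,\sqrt d\}\ge(\xi dM)^{1/3}$, we have $\Lambda\lesssim d(dM)^{(1-\beta)/3}$. So (11) is again $O(d(dM)^{-A})$. ∎

**Lemma 8.** If $\beta>1$, $M\ge1$ and $d$ is large, then $R^*\le O(K(dM)^{1-\beta})+\omega$.

For $d$ polynomial in $K$, this rate appears in [1, Theorem 7].

*Proof.* For large $M$, apply Lemma 7 with $A=\beta-1$ and serve all other files from the server.

For bounded $M$, store one file per cache. Put $m=\lfloor d/16\rfloor$ and $\Lambda_i=\rho dp_i$. Give each file $i\le m$ its own $k_i=\lceil\frac32\Lambda_i+\sqrt{m/i}\,\rceil$ caches in every cluster. This uses at most $\frac34d+3m\le d$ caches. For $P\sim\mathrm{Poisson}(\Lambda_i)$,
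$$\mathbb E(P-k_i)^+\le\Lambda_i\Pr(P\ge k_i)\le\Lambda_ie^{\Lambda_i(\sqrt e-1)-k_i/2}\le\Lambda_ie^{-\sqrt{m/i}/2}\lesssim dm^{-\beta}.$$
Summing over $i\le m$, and adding the requests for $i>m$, gives a loss of $O(dm^{1-\beta})$ per cluster. ∎

## 5. Proof of Theorem 1

Since $K$ is large, so is $d$. Here $j,n,q,Q,U$ are as in Section 2.

**Lower bounds.** Apply Section 3 with $n'=\min\{N,2n\}$ in place of $n$, and with $\gamma=\varepsilon/(4(j+1))$. If $n'=N$, then (2) holds because $r\le j+1-\varepsilon$. Otherwise it holds because $n'\ge2dM$.

We have $n'p_{n'}\asymp q$ and $\binom dj\le d^j$, so (3) gives $V\gtrsim U$. The function $\Psi$ is nondecreasing in both arguments and homogeneous of degree one. Proposition 5(c) therefore gives
$$R^*\gtrsim\min\Big\{Q,\ U,\ \frac{U\log(2+Q/U)}{\log d}\Big\}.$$
This is always $\gtrsim\Phi/\log d$. It is $\gtrsim\Phi$ in the first two cases of (1).

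In the third case $V\gtrsim K$. Apply Proposition 5(b) with $s=\lfloor c_1\min\{Q,K\}\rfloor$ for a small constant $c_1$. This is allowed because $2s\log(eK/s)\le2c_1K\log(e/c_1)$. If $s=0$, use part (a) instead.

**Coded delivery.** The scheme of Maddah-Ali and Niesen [3] serves any demands for $n$ files, with at most one user per cache, at rate $(K-t)/(t+1)$ using memory $tn/K$, for $t=0,\dots,K$. Apply it to the $n$ most popular files with $t=\min\{K,\lfloor KM/n\rfloor\}$, and serve all other users directly. As in [1], this gives
$$R^*\le\frac nM+K\sum_{i>n}p_i+\omega. \tag{12}$$

**Upper bound for $\beta\le1$.** Here $n=N$, so (12) gives $R^*\le Q+\omega$. We claim that also
$$R^*\le O(Uq^{-(j+1)})+\omega.$$
If $j=0$ or $N/d<2/\varepsilon$, this follows from $R^*\le K$. Otherwise $r\ge j+\varepsilon$ implies (9) for a small constant $\xi$, and (10) proves the claim.

Since $q\asymp1$ for $\beta<1$ and $q\asymp1/\log N$ for $\beta=1$, the stated bounds follow. For $\beta<1$ we have $\omega\lesssim Kd^{-j^2}\lesssim U$ and $\omega\le1\lesssim Q$, so $\omega$ can be dropped.

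**Upper bound for $\beta>1$ and $j=0$.** If $dM\ge(KM)^{1/\beta}$, then $n=\lceil dM\rceil$ and $U\asymp K(dM)^{1-\beta}\lesssim Q$. Lemma 8 gives the bound.

Otherwise $n=\min\{N,\lceil(KM)^{1/\beta}\rceil\}$, and $Q\lesssim U$. The middle term of (12) is zero if $n=N$, and is $O(Kn^{1-\beta})=O(Q)$ if $n<N$. So (12) gives the bound.

**Upper bound for $\beta>1$ and $j\ge1$.** Again (12) gives $R^*\le Q+\omega$.

Apply Lemma 7 with $A=\beta(j+1)$ and a small $\xi$. Since $dM\ge N$ and $U\gtrsim KN^{-\beta(j+1)}$, its loss is at most $O(U)+\omega$.

The remaining files have $i>c_0N$. Place them as items, with $j$ copies each, on the $d'\ge(1-2\xi)d$ unreserved caches of each cluster. The memory used in such a cache is at most
$$\xi M+1+\frac{jN}{(1-3\xi)d}\le\Big(\xi+\frac j{(1-3\xi)(j+\varepsilon)}\Big)M+1\le M,$$
provided $\xi$ is small and $M$ is large.

These items have $\lambda=O(qd/N)$ and $\sigma=O(q)=O(N^{1-\beta})$, so $\sigma\le\rho$. Lemma 6 bounds their total loss by $O(U)$, apart from clusters in which they have more than $d'/2$ users. By (6), those clusters contribute at most $K(2e\sigma)^{d'/2}=O(KN^{-A})=O(U)$. ∎

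## 6. Proof of Theorem 2

In both cases $r^*\to\infty$, $r^*=o(\log K)$ and $r^*=o(d)$. Put $j=\lceil\kappa'r^*\rceil$ for a fixed $\kappa'>0$, which will tend to $\kappa$ at the end.

If $\kappa'>\kappa$, then (2) holds with $n=N$ and a constant $\gamma$. Since $Np_N\asymp1$ and $j=o(\log K)$, inequality (3) becomes
$$V\ge K^{1-o(1)}\,j^{-j}\max\Big\{\frac dN,\ \binom dj^{-1}\Big\}^j. \tag{13}$$
If $\kappa'<\kappa$, then (9) holds with a constant $\xi$.

**(i)** Put $\ell=\log((N/d)\log K)$. Then $\log(jN/d)=(1+o(1))\ell$ and $j\ell=(\kappa'+o(1))\log K$. Also $d=K^{1-o(1)}$, because $N\ge K$.

*Lower bound.* Take $\kappa'>\kappa$. By (13), $V\ge K^{1-\kappa'-o(1)}$. If $\kappa\ge1$, apply Proposition 5(a). If $\kappa<1$, choose $\kappa'<\kappa''<1$ and apply part (b) with $s=\lfloor K^{1-\kappa''}\rfloor$. This is allowed because $N/M=d/r=K^{1-o(1)}$. Letting $\kappa',\kappa''\downarrow\kappa$ gives $R^*\ge K^{1-\kappa-o(1)}$.

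*Upper bound.* Take $\kappa'<\kappa$. Use the scheme behind (10), for which $\sigma=\rho$ and $\lambda=\rho d/(\xi N)\le1/\xi$. We estimate $\mathbb E\Delta$ directly from (8). Put
$$y_1=e^{-1}\min\{1,\lambda\}^{1/(j-1)}=e^{-o(\ell)}.$$

For $j\le t\le y_1d$, take $y=y_1$. Then $z\ge(j-1)/\lambda$, so $B\le e^{-(1-o(1))\ell}$ uniformly in $t$. These terms sum to at most $dK^{-\kappa'+o(1)}$.

For $t>y_1d=K^{1-o(1)}$, take $y=1/2$. Then
$$z\ge\lambda^{-1}\log(1+2^j\lambda)\ge\xi\log(1+2^j/\xi)\to\infty,$$
so eventually $B\le1/e$. The sum of these terms is smaller than every power of $K$, and so is $\omega$.

Hence $R^*\le L\,\mathbb E\Delta+\omega\le K^{1-\kappa'+o(1)}$. Let $\kappa'\uparrow\kappa$.

**(ii)** Put $\ell=\log(d/\sqrt{\log K})$. Since $d\gtrsim\log K$, we have $\ell\to\infty$. Then $\log(d/j)=(1+o(1))\ell$ and $j^2\ell=(\kappa'^2+o(1))\log K$. Both $j^j$ and $C^{j^2}$ are $K^{o(1)}$.

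*Lower bound.* Take $\kappa'>\kappa$. By (13) and $\binom dj\le(ed/j)^j$, we have $V\ge K^{1-\kappa'^2-o(1)}$. If $\kappa>1$, apply Proposition 5(a) and let $\kappa'\downarrow\kappa$.

If $\kappa<1$, fix $\kappa'<1$ and take $s=\lfloor\gamma N/(M+1)\rfloor$. Then $s\asymp N/M=d/r\to\infty$ and $s\le d=K^{o(1)}$. Part (b) applies and gives $R^*\gtrsim N/M$.

*Upper bound.* For $\kappa<1$, use (12) with $n=N$. For $\kappa>1$, take $\kappa'<\kappa$ in (10). We have
$$\big(C^j(j/d)^{j-1}\big)^j=K^{-\kappa'^2+o(1)},\qquad\big(C^jd/(\xi N)\big)^j\le K^{-j/2}.$$
Thus $R^*\le K^{1-\kappa'^2+o(1)}+\omega$. Let $\kappa'\uparrow\kappa$. ∎
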